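\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mX}{\mathbf{X}}
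\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\bmB}{\bar{\mathbf{B}}}
\newcommand{\hmB}{\widehat{\mathbf{B}}}
\newcommand{\mDelta}{\boldsymbol{\Delta}}
\newcommand{\mGamma}{\boldsymbol{\Gamma}}
\newcommand{\mOmega}{\boldsymbol{\Omega}}
\newcommand{\mPi}{\boldsymbol{\Pi}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\lc}{\underline{c}_c}
\newcommand{\uc}{\bar{C}_c}
\newcommand{\CII}{C_{\mathrm{II}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trans}{^{\mathsf{T}}}

\title{An Elementary Proof of the Unified Error Bound for Multi-task Functional Linear Regression with Double Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work revisits the main theorem of He, Ye and He (2023), an error bound for multi-task functional linear regression in which the spline coefficient matrix is both restricted to a submanifold and penalized by a sum of quadratic forms. The original proof compares distances on the manifold with distances in its tangent space, and then applies generic chaining. We give a short, self-contained proof that needs neither step. A small piece of the manifold is enclosed in a single ellipsoid, which is thin in the directions leaving the tangent space. Over an ellipsoid, the empirical process is controlled by a contraction inequality and one Gaussian integral. The original bound follows with an absolute constant, and without the assumption that the manifold constraint error is small. When this error is small relative to the radius of curvature, the required sample size is explicit and the estimation error is expressed through a trace.
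\end{abstract}

\section{Introduction}\label{sec:intro}

Multi-task learning fits several related prediction problems together, so that each can benefit from the data of the others \citep{baxter}. The relation between tasks may be described by a shared low-dimensional representation, or by a penalty that pulls similar tasks towards each other \citep{evgeniou}. In functional linear regression the parameter of each task is a curve, and its roughness has to be controlled as well \citep{cardot,yuan}.

\citet{hyh} brought these requirements into one model. The slope functions are expanded in a spline basis, the coefficient matrix is restricted to a submanifold $\bbM$, and a composite quadratic penalty is added to a Lipschitz loss. Their main theorem (Section~7 of that paper) bounds the error of a local optimal estimate by two approximation errors and a critical radius, which depends on the manifold through its tangent space. Their rates for reduced-rank and graph regularized models are derived from it.

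The main difficulty is to control an empirical process over a curved neighborhood in $\bbM$. \citet{hyh} bound the sectional curvature through the Gauss equation, and combine it with an expansion of the geodesic distance to show that the exponential mapping is bi-Lipschitz. This carries the $\gamma_2$-functional from the tangent space to the manifold, where the generic chaining theorem \citep{talagrand} is applied. We know of no other proof of their theorem.

Without a manifold constraint, lighter tools are available. Contraction followed by the Cauchy--Schwarz inequality is a standard way to treat Lipschitz losses over balls and ellipsoids \citep{bm,bbm}. Quadratically penalized estimators are known to be governed by a trace, called the effective dimension \citep{zhang,spokoiny,dellavecchia}. Among recent works, \citet{mostafaiy} uses the effective dimension of a low-rank tangent space for functional least squares with convex spectral penalties, and \citet{zekhnini} treat nonconvex empirical risks by localization and chaining. These works address other estimators and do not state the bound considered here.

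\subsection{Contributions of This Work}

We show that the lighter tools also suffice under the manifold constraint. Measure lengths in the norm induced by the penalty. A geodesic neighborhood of radius $\delta$ stays within $O(\delta^2)$ of the tangent space, a fact that goes back at least to \citet{federer}. It is therefore contained in an ellipsoid whose size is of order $\delta$ along the tangent space and of order $\delta^2$ in the other directions. We bound the empirical process over this entire ellipsoid. The tangent directions give the critical radius. The other directions give a multiple of $\delta^2/\sqrt N$, where $N$ is the sample size, and this is absorbed by the quadratic growth of the expected objective. Distances between two arbitrary points of the manifold never need to be estimated. Table~\ref{tbl:compare} compares the two proofs.

\begin{table}[ht]
\centering
\caption{Ingredients of the original proof and of the present one.}\label{tbl:compare}
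\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{0.2\textwidth}|p{0.38\textwidth}|p{0.3\textwidth}|}
\hline
Step & \citet{hyh} & This work\\
\hline
Local geometry & Taylor expansion of geodesics; Gauss equation; bi-Lipschitz estimate & Taylor expansion of geodesics\\
\hline
Empirical process & Transfer of $\gamma_2$ to the manifold; generic chaining theorem (cited) & Contraction and a Gaussian integral (both proved)\\
\hline
Evaluating the bound & Talagrand's theorem on $\gamma_2$ of ellipsoids (cited) & A trace\\
\hline
\end{tabular}
\end{table}

The proof invokes no lemma of \citet{hyh} and no theorem on empirical processes. The $\gamma_2$-functional appears only because it occurs in the original statement, and a volume comparison converts our bound to that form. The argument also removes the smallness assumption on the manifold constraint error, and repairs a step of the original proof in which a curvature factor is lost (Remark~\ref{rem:factor}).

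The individual tools are known. The penalty induced norm, the remainder estimate for geodesics, and its use to obtain quadratic growth on the boundary of a neighborhood are ideas of \citet{hyh}. The contraction inequality is that of \citet[Theorem~4.12]{lt}, which we verify by weak majorization of two numbers \citep{moa}. The Gaussian integral is the device of \citet{hkz}. Our contribution is the reduction of the theorem to these tools through one enclosing ellipsoid.

\subsection{Organization and Notations}

Sections~\ref{sec:model} and~\ref{sec:approx} describe the model and its approximation errors. Section~\ref{sec:local} bounds the local empirical process. The theorem is stated in Section~\ref{sec:main} and specialized to two models in Section~\ref{sec:app}. Section~\ref{sec:discussion} closes with a discussion, and the Appendix contains the proofs.

We write $\langle\cdot,\cdot\rangle$ for the $L_2$ inner product of functions and for the Frobenius inner product of matrices. The Frobenius and operator norms are $\|\cdot\|_F$ and $\|\cdot\|$, and $\bbR^{K\times M}$ is identified with $\bbR^{KM}$ when convenient. The columns of $\mB$ and $\mH$ are $\vb_m$ and $\vh_m$. For a random variable $\xi$, we set $\|\xi\|_{\psi_2}=\inf\{\sigma>0:\Expect\exp(\xi^2/\sigma^2)\le2\}$. References to specific parts of \citet{hyh} follow its arXiv version.

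\section{The Multi-task Model with Double Regularization}\label{sec:model}

There are $M$ tasks with $N$ observations each. The pairs $(x_{nm},y_{nm})$ of a covariate curve and a scalar response are independent, and are identically distributed within each task. Task $m$ has true slope function $\beta_{0m}$, and its empirical and expected losses are
\[
\sL_m(\beta)=\frac1N\sum_{n=1}^N\ell_m\big(y_{nm},\langle x_{nm},\beta\rangle\big),\qquad \bar\sL_m(\beta)=\Expect\,\sL_m(\beta).
\]
We keep the standing conventions of \citet{hyh}. The intercepts are zero. The seminorm $\|\beta\|_X=(\Expect\langle x_{nm},\beta\rangle^2)^{1/2}$ is common to all tasks, and the spline space $\bbS_K$ has a basis $\vphi=(\phi_1,\dots,\phi_K)\trans$ that is orthonormal for it. A matrix $\mB\in\bbR^{K\times M}$ represents the slope functions $\beta_m=\vphi\trans\vb_m$. Thus $\|\beta_m\|_X=\|\vb_m\|_2$, and $\langle x_{nm},\beta_m\rangle=\vx_{nm}\trans\vb_m$ with $\vx_{nm}=\int x_{nm}(t)\vphi(t)\,\mathrm dt$.

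The total loss and the composite quadratic penalty are
\[
\sL(\mB)=\sum_{m=1}^M\sL_m(\vphi\trans\vb_m),\qquad
\sP(\mB)=\sum_{j=1}^P\eta_j\,\tr\big(\mB\trans\mPi_{j1}\mB\mPi_{j2}\big),
\]
where $\eta_j\ge0$ and the $\mPi_{j1},\mPi_{j2}$ are non-random positive semi-definite matrices. Let $\bbM\subseteq\bbR^{K\times M}$ be an embedded submanifold without boundary, of positive dimension, with the induced Euclidean metric. A \emph{local optimal estimate} is a local minimizer $\hmB$ of $\sL+\sP$ on $\bbM$, and we write $\hat\beta_m=\vphi\trans\widehat\vb_m$. The penalty induces the inner product norm
\[
\sQ(\mB)=\big\{\|\mB\|_F^2+\sP(\mB)\big\}^{1/2}\ \ge\ \|\mB\|_F .
\]

\section{Optimal Parameters and Approximation Errors}\label{sec:approx}

Let $F=\Expect\sL+\sP$ be the expected objective. Denote by $\bmB_0$ its minimizer over $\bbR^{K\times M}$ and by $\bmB$ its minimizer over $\bbM$. As in Section~5 of \citet{hyh}, these are assumed to exist, and the second is assumed to be locally strict:
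\begin{equation}\label{eqn:strict}
F(\mB)>F(\bmB)\quad\text{for all }\mB\in\bbM\setminus\{\bmB\}\text{ near }\bmB .
\end{equation}
The spline approximation error and the manifold constraint error are
\[
\sE(\bbS_K)=\Big\{\sum_{m=1}^M\|\vphi\trans\bar\vb_{0m}-\beta_{0m}\|_X^2+\sP(\bmB_0)\Big\}^{1/2},\qquad
\sE(\bbM)=\sQ(\bmB-\bmB_0).
\]
The first condition concerns the expected losses near the true slope functions.

\begin{condition}\label{con:convex}
There are constants $0<c_c\le C_c$ such that, for every $m$, the loss $\bar\sL_m$ is Fr\'echet differentiable on an open $\|\cdot\|_X$-ball around $\beta_{0m}$, and for $\beta,\beta'$ in this ball,
\[
c_c\|\beta-\beta'\|_X^2\le\bar\sL_m(\beta)-\bar\sL_m(\beta')-D\bar\sL_m(\beta')[\beta-\beta']\le C_c\|\beta-\beta'\|_X^2 .
\]
The open convex set $\bbU$ of matrices whose slope functions lie in these balls contains $\bmB_0$ and $\bmB$.
\end{condition}

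Put $\lc=\min\{c_c,1\}$ and $\uc=\max\{C_c,1\}$, and let $E(\mY,\mX)=F(\mY)-F(\mX)-\langle\nabla F(\mX),\mY-\mX\rangle$. Summing over the tasks and adding the quadratic form $\sP$ gives
\begin{equation}\label{eqn:twosided}
\lc\,\sQ^2(\mY-\mX)\le E(\mY,\mX)\le\uc\,\sQ^2(\mY-\mX),\qquad \mX,\mY\in\bbU .
\end{equation}

\section{The Local Empirical Process}\label{sec:local}

The empirical objective is $\sL+\sP=F+\sV$, where $\sV=\sL-\Expect\sL$. We bound the increments of $\sV$ first over an ellipsoid, and then over a neighborhood of $\bmB$ in $\bbM$.

\subsection{Empirical Process over an Ellipsoid}

Two conditions are needed, one on the covariates and one on the losses.

\begin{condition}\label{con:subg}
For some $C_g>0$, we have $\|\langle x_{nm},\beta\rangle\|_{\psi_2}\le C_g\|\beta\|_X$ for all $n,m$ and $\beta\in\bbS_K$.
\end{condition}

\begin{condition}\label{con:lip}
For some $C_L>0$, every function $\ell_m(y,\cdot)$ is $C_L$-Lipschitz.
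\end{condition}

\begin{proposition}\label{prop:ellipsoid}
Suppose Conditions~\ref{con:subg} and~\ref{con:lip} hold. Let $\mA:\bbR^k\to\bbR^{K\times M}$ be a fixed nonzero linear map and let $u>0$. With probability at least $1-e^{-u^2}$,
\[
\sup_{\|\vw\|_2\le1}\big\{\sV(\bmB)-\sV(\bmB+\mA\vw)\big\}\le\frac{4C_LC_g}{\sqrt N}\Big(\frac12\|\mA\|_F^2+u^2\|\mA\|^2\Big)^{1/2}.
\]
\end{proposition}

The ellipsoids we use are built from unit balls of $\sQ$. For a subspace $S\subseteq\bbR^{K\times M}$, choose a $\sQ$-orthonormal basis $\{\mE_j\}$ and put $\mA_S\vw=\sum_jw_j\mE_j$. Then $\mA_S$ maps the Euclidean unit ball onto the $\sQ$-unit ball of $S$, and $\|\mA_S\|\le1$. The \emph{effective dimension} of $S$ is
\[
D_S=\|\mA_S\|_F^2=\sum_j\|\mE_j\|_F^2\le\dim S .
\]
It is the trace of $\|\cdot\|_F^2$ relative to $\sQ^2$ on $S$, so it does not depend on the basis. We write $\mA_T,D_T$ for the tangent space $T=T_{\bmB}\bbM$, and $\mA_0,D_0$ for the whole space $\bbR^{K\times M}$.

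\subsection{Enclosing the Geodesic Neighborhood}

We use only the following basic notions of Riemannian geometry \citep[Chapters~5, 6 and~8]{lee}. A geodesic of $\bbM$, regarded as a curve of matrices, satisfies $\ddot\gamma=\mathrm{II}(\dot\gamma,\dot\gamma)$, where $\mathrm{II}$ is the second fundamental form. The geodesic leaving $\bmB$ with velocity $\mDelta\in T$ is $t\mapsto\exp_{\bmB}(t\mDelta)$. The mapping $\exp_{\bmB}$ is a diffeomorphism from $\{\mDelta\in T:\|\mDelta\|_F<\mathrm{inj}(\bmB)\}$ onto an open subset of $\bbM$, where $\mathrm{inj}(\bmB)$ is the injectivity radius.

\begin{condition}\label{con:manifold}
We have $\mathrm{inj}(\bmB)>0$. For some $\CII\ge0$, the bound $\sQ(\mathrm{II}(\mDelta,\mDelta))\le\CII\,\sQ^2(\mDelta)$ holds for all tangent vectors $\mDelta$ at all points of a neighborhood of $\bmB$ in $\bbM$.
\end{condition}

Define the tangent and geodesic neighborhoods
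\[
\bbN(\delta)=\{\mDelta\in T:\ \sQ(\mDelta)\le\delta,\ \exp_{\bmB}(\mDelta)\text{ is defined}\},\qquad
\bbG(\delta)=\exp_{\bmB}(\bbN(\delta)).
\]
Fix $\rho\in(0,\mathrm{inj}(\bmB))$ with $4\CII\rho\le1$ such that $\bbG(\rho)$ lies in $\bbU$ and in the neighborhood of Condition~\ref{con:manifold}. Let $0<\delta\le\rho$. Since $\|\cdot\|_F\le\sQ$, the set $\bbN(\delta)$ is the full $\sQ$-ball of radius $\delta$ in $T$, and $\bbG(\delta)$ is compact. Write $\partial\bbG(\delta)$ for the image of the sphere $\{\sQ(\mDelta)=\delta\}$. Then $\bbG(\delta)\setminus\partial\bbG(\delta)$ is an open neighborhood of $\bmB$ in $\bbM$.

\begin{proposition}\label{prop:patch}
Suppose Conditions~\ref{con:convex}--\ref{con:manifold} hold, and let $0<\delta\le\rho$ and $u>0$. For every $\mDelta\in\bbN(\delta)$,
\begin{equation}\label{eqn:remainder}
\exp_{\bmB}(\mDelta)=\bmB+\mDelta+\mR\quad\text{with}\quad\sQ(\mR)\le2\CII\delta^2\le\delta/2 .
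\end{equation}
Moreover, with probability at least $1-e^{-u^2}$,
\begin{equation}\label{eqn:patch}
\sup_{\mB\in\bbG(\delta)}\big\{\sV(\bmB)-\sV(\mB)\big\}\le\frac{8C_LC_g}{\sqrt N}\Big\{\big(\sqrt{D_T}+u\big)\delta+\CII\sqrt{D_0}\,\delta^2\Big\}.
\end{equation}
\end{proposition}

The ambient quantity $D_0$ enters~\eqref{eqn:patch} only through the coefficient of $\delta^2$. For this reason it will affect the required sample size but not the error bound.

\section{The Main Result}\label{sec:main}

To state the theorem in its original form, recall that
\[
\gamma_2(S)=\inf_{\{S_n\}}\,\sup_{\mDelta\in S}\,\sum_{n\ge0}2^{n/2}\,\mathrm{dist}(\mDelta,S_n),
\]
where distances are in the Frobenius norm and the infimum is over subsets $S_n\subseteq S$ with $|S_0|=1$ and $|S_n|\le2^{2^n}$. The critical radius of \citet{hyh} is
\begin{equation}\label{eqn:critical}
\widehat\delta_N=\inf\big\{\delta>0:\ C_VC_L(C_g+2)\,\gamma_2(\bbN(\delta))\le\delta^2\sqrt N\big\}.
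\end{equation}
There $C_V$ is an absolute constant supplied by the chaining theorem. Here it may be any positive number. All we need about $\gamma_2$ is the next inequality. It is known up to the value of the constant \citep[Section~2.5]{talagrand}, and we derive it directly from the definition.

\begin{lemma}\label{lem:volume}
For $0<\delta\le\rho$, we have $\gamma_2(\bbN(\delta))\ge\delta\sqrt{D_T/8}$.
\end{lemma}

\begin{theorem}\label{thm:main}
Suppose Conditions~\ref{con:convex}--\ref{con:manifold} hold. Let $u>0$ and $C_U=800\max\{1,1/C_V\}$.

\noindent(i) For all sufficiently large $N$, with probability at least $1-e^{-u^2}$, there is a local optimal estimate such that
\begin{equation}\label{eqn:main}
\begin{split}
&\frac1M\Big\{\sum_{m=1}^M\|\hat\beta_m-\beta_{0m}\|_X+\sP^{1/2}(\hmB)\Big\}\\
&\qquad\le\frac{C_U}{\lc\sqrt M}\Big[\lc\big\{\sE(\bbM)+\sE(\bbS_K)\big\}+\widehat\delta_N+\frac{C_L(C_g+2)u}{\sqrt N}\Big].
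\end{split}
\end{equation}

\noindent(ii) Put $\varepsilon_N=128\,C_LC_g/(\lc\sqrt N)$. If $\CII\,\sE(\bbM)\le\lc/(32\uc)$, then $N$ is sufficiently large as soon as
\begin{equation}\label{eqn:threshold}
\varepsilon_N\big(\sqrt{D_T}+u\big)\le\rho\qquad\text{and}\qquad\varepsilon_N\CII\sqrt{D_0}<1 .
\end{equation}
In this case the left side of~\eqref{eqn:main} is also at most
\begin{equation}\label{eqn:trace}
\sqrt{2/M}\,\Big\{\sE(\bbM)+\sE(\bbS_K)+\tfrac32\,\varepsilon_N\big(\sqrt{D_T}+u\big)\Big\}.
\end{equation}
\end{theorem}

Part~(i) contains the main theorem of \citet{hyh}, which asserts~\eqref{eqn:main} for sufficiently large $N$, with probability at least $1-2e^{-u^2}$, under the additional hypothesis $\sE(\bbM)\le\lc/(32\uc)$. The threshold for $N$ in Part~(i) may depend on $u$ and on the whole model. Part~(ii) is a finite-sample statement, and it is the one to use when $K$, $M$ or the penalty varies with $N$.

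\begin{remark}\label{rem:conventions}
Conditions~\ref{con:convex}--\ref{con:manifold} are Conditions~6, 3, 5 and~4 of \citet{hyh}, in that order. Their smoothness Conditions~1 and~2 are not needed. We have spelled out three assumptions that their proof uses tacitly: all pairs are independent, the penalty is non-random, and $\bmB_0,\bmB\in\bbU$. We also follow their proof in summing the task losses, whereas their definition of the model averages them. Theorem~\ref{thm:main} holds under that reading too. After the objective is multiplied by $M$, the penalty has weight $M$ in both the empirical objective and $F$. Then~\eqref{eqn:twosided} holds for the same norm $\sQ$ with $\uc=\max\{C_c,M\}$, and the proof is unchanged.
\end{remark}

\begin{remark}\label{rem:factor}
The original proof states the remainder bound~\eqref{eqn:remainder} without the factor $\CII$. It then deduces the growth $F(\exp_{\bmB}(\mDelta))-F(\bmB)\ge\lc\sQ^2(\mDelta)/8$ from $\sE(\bbM)\le\lc/(32\uc)$. This deduction needs the missing factor. For example, let $\sQ$ be Euclidean, let $F(\mB)=\|\mB-\bmB_0\|_F^2$, and let $\bbM$ be a planar circle of radius $1/32$ whose center is at distance $t/32$ from $\bmB_0$, where $0<t<1$. Then $\lc=\uc=1$ and $\sE(\bbM)<1/32$, but $F(\mB)-F(\bmB)=t\|\mB-\bmB\|_F^2$ on $\bbM$, and $t$ can be arbitrarily small. With the factor restored, the original argument requires the hypothesis of Part~(ii). Outside that range we obtain~\eqref{eqn:main} from~\eqref{eqn:strict}, with a threshold that is not explicit.
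\end{remark}

\section{Application: The Reduced and Graph Regularized Models}\label{sec:app}

We evaluate the effective dimensions for the two models of \citet{hyh}. Let $\mGamma$ be the roughness penalty matrix and put $s=\tr\{(\mI+\eta_1\mGamma)^{-1}\}$.

In the reduced model, $\bbM$ consists of the matrices of rank $r$ and $\sP(\mB)=\eta_1\tr(\mB\trans\mGamma\mB)$, so that $D_0=Ms$. Let $\mathbf U$ and $\mathbf V$ hold the $r$ left and right singular vectors of $\bmB$. The tangent space is the $\sQ$-orthogonal sum of $\{\mX\mathbf V\trans\}$ and $\{\mathbf U\mY\trans:\mY\trans\mathbf V=\mathbf 0\}$. The first summand has effective dimension $rs$ and the second has dimension $r(M-r)$. Hence
\[
rs\le D_T\le r(s+M-r),\qquad D_0\le(M/r)D_T .
\]
This model is studied in \citet{hyh} with $M$ fixed and $\CII$ bounded. The second requirement in~\eqref{eqn:threshold} then holds eventually whenever the estimation error $\varepsilon_N\sqrt{D_T}$ tends to zero.

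In the graph regularized model, $\bbM=\bbR^{K\times M}$. We may take $\CII=0$, so the second requirement in~\eqref{eqn:threshold} is void. For the population form of the penalty, with graph Laplacian $\mOmega$, we have $\sQ(\mB)=\|(\mI+\eta_1\mGamma)^{1/2}\mB(\mI+\eta_2\mOmega)^{1/2}\|_F$. Therefore
\[
D_T=s\cdot\tr\{(\mI+\eta_2\mOmega)^{-1}\}.
\]
In both models,~\eqref{eqn:trace} leads directly to the eigenvalue sums from which \citet{hyh} compute their rates.

\section{Discussion}\label{sec:discussion}

We have proved the unified error bound by replacing a curved neighborhood with an ellipsoid that contains it. The curvature enters only through the remainder bound~\eqref{eqn:remainder}, and the randomness only through Proposition~\ref{prop:ellipsoid}. The enlargement does not change the order of the error bound, but it produces the requirement on $D_0$ in~\eqref{eqn:threshold}. The original theorem specifies no threshold for $N$, and its proof requires the error to be smaller than a radius on which $\exp_{\bmB}$ is bi-Lipschitz. We do not claim that~\eqref{eqn:threshold} is always the weaker of the two requirements. It would be interesting to know whether $D_0$ can be replaced by $D_T$ under Condition~\ref{con:manifold} alone.

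\appendix
\section*{Appendix}

\section{Technical Proofs for Section~\ref{sec:local}}

\subsection{Proof of Proposition~\ref{prop:ellipsoid}}

Let $\Phi:\bbR\to[0,\infty)$ be convex and non-decreasing.

\medskip\noindent\textbf{Step One: contraction.}
Let $f,g,h$ be bounded functions on a set, with $|f|\le|g|$ and $|f(s)-f(t)|\le|g(s)-g(t)|$ for all $s,t$. The two numbers $\sup(h+f)$ and $\sup(h-f)$ have maximum and sum
\[
a=\sup(h+|f|),\qquad b=\sup_{s,t}\big\{h(s)+h(t)+|f(s)-f(t)|\big\}.
\]
Neither decreases when $f$ is replaced by $g$. The quantity $\Phi(a)+\Phi(b-a)$ is non-decreasing in $a\ge b/2$ by convexity, and in $b$ by monotonicity. Raising first $a$ and then $b$, we find for a uniform random sign $\epsilon$ that
\begin{equation}\label{eqn:contraction}
\Expect\,\Phi\big(\sup(h+\epsilon f)\big)\le\Expect\,\Phi\big(\sup(h+\epsilon g)\big).
\end{equation}

\noindent\textbf{Step Two: reduction to a norm.}
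For $\mH$ in the ellipsoid $\{\mA\vw:\|\vw\|_2\le1\}$, put
\[
f_{nm}(\mH)=\frac{\ell_m(y_{nm},\vx_{nm}\trans\bar\vb_m)-\ell_m(y_{nm},\vx_{nm}\trans(\bar\vb_m+\vh_m))}{N},\qquad
g_{nm}(\mH)=\frac{C_L\vx_{nm}\trans\vh_m}{N}.
\]
By Condition~\ref{con:lip}, each pair $(f_{nm},g_{nm})$ satisfies the hypotheses of Step One. We have to bound $W=\sup\sum(f_{nm}-\Expect f_{nm})\ge0$, where suprema are over the ellipsoid and sums are over $n,m$. Let $f'_{nm}$ be computed from an independent copy of the data, and let $\epsilon_{nm}$ be independent uniform signs. Then
\begin{align*}
\Expect\,\Phi(W)&\le\Expect\,\Phi\Big(\sup\sum\epsilon_{nm}(f_{nm}-f'_{nm})\Big)\\
&\le\Expect\,\Phi\Big(2\sup\sum\epsilon_{nm}f_{nm}\Big)
\le\Expect\,\Phi\Big(2\sup\sum\epsilon_{nm}g_{nm}\Big).
\end{align*}
The first inequality uses Jensen's inequality and the symmetry of $f_{nm}-f'_{nm}$. The second splits the supremum in two and uses convexity. The third applies~\eqref{eqn:contraction} to one summand at a time, conditionally on the data and the other signs. Let $\kappa=2C_LC_g/\sqrt N$, and let $\mZ$ have columns $(C_g\sqrt N)^{-1}\sum_n\epsilon_{nm}\vx_{nm}$. Then $2\sum\epsilon_{nm}g_{nm}(\mA\vw)=\kappa\langle\mZ,\mA\vw\rangle$, so
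\begin{equation}\label{eqn:norm}
\Expect\,\Phi(W)\le\Expect\,\Phi\big(\kappa\|\mA\trans\mZ\|_2\big).
\end{equation}

\noindent\textbf{Step Three: a Gaussian integral.}
If $\|\xi\|_{\psi_2}\le\sigma$, expanding the exponential in the definition gives $\Expect\xi^{2j}\le j!\,\sigma^{2j}$. Since $(2j)!\ge2^j(j!)^2$, an independent sign satisfies $\Expect e^{\epsilon\xi}=\sum_j\Expect\xi^{2j}/(2j)!\le e^{\sigma^2/2}$. By Condition~\ref{con:subg} and independence, it follows that
\[
\Expect\exp\langle\mZ,\mH\rangle\le\exp(\|\mH\|_F^2/2)\qquad\text{for all }\mH\in\bbR^{K\times M}.
\]
Let $\lambda=\|\mA\|$, let $\sigma_j\le\lambda$ be the singular values of $\mA$, and let $\vg$ be an independent standard Gaussian vector in $\bbR^k$. Take $\Phi(t)=\exp\{t_+^2/(4\kappa^2\lambda^2)\}$ in~\eqref{eqn:norm}. Then
\begin{align*}
\Expect\exp\frac{W^2}{4\kappa^2\lambda^2}
&\le\Expect\exp\frac{\|\mA\trans\mZ\|_2^2}{4\lambda^2}
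=\Expect\exp\frac{\langle\mZ,\mA\vg\rangle}{\sqrt2\,\lambda}\\
&\le\Expect\exp\frac{\|\mA\vg\|_F^2}{4\lambda^2}
=\prod_j\Big(1-\frac{\sigma_j^2}{2\lambda^2}\Big)^{-1/2}
\le\exp\frac{\|\mA\|_F^2}{2\lambda^2},
\end{align*}
because $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. By Markov's inequality, $W^2\le4\kappa^2(\|\mA\|_F^2/2+u^2\lambda^2)$ with probability at least $1-e^{-u^2}$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:patch}}

The geodesic $\gamma(t)=\exp_{\bmB}(t\mDelta)$, $0\le t\le1$, stays in $\bbG(\rho)$. As long as $\sQ(\dot\gamma)\le2\delta$, Condition~\ref{con:manifold} gives $\sQ(\ddot\gamma)\le4\CII\delta^2\le\delta$, and hence $\sQ(\dot\gamma(t))\le(1+t)\delta$. Thus $\sQ(\dot\gamma)$ cannot reach $2\delta$ before time~$1$, and the bound on $\ddot\gamma$ holds throughout. Taylor's formula $\mR=\int_0^1(1-t)\ddot\gamma(t)\,\mathrm dt$ yields~\eqref{eqn:remainder}.

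By~\eqref{eqn:remainder}, we can write $\mDelta=\delta\mA_T\vw_1$ and $\mR=2\CII\delta^2\mA_0\vw_2$ with $\|\vw_1\|_2,\|\vw_2\|_2\le1$. Therefore
\[
\bbG(\delta)\subseteq\{\bmB+\mA\vw:\|\vw\|_2\le1\}\quad\text{for the block matrix}\quad
\mA=\sqrt2\,\big(\delta\mA_T,\ 2\CII\delta^2\mA_0\big).
\]
Here $\|\mA\|_F^2/2=\delta^2D_T+4\CII^2\delta^4D_0$ and $\|\mA\|^2\le2(\delta^2+\delta^2/4)\le4\delta^2$. Proposition~\ref{prop:ellipsoid} now gives~\eqref{eqn:patch}. \hfill$\blacksquare$

\section{Technical Proofs for Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:volume}}

Choose a $\sQ$-orthonormal basis $\mE_1,\dots,\mE_p$ of $T$ that is also Frobenius-orthogonal, with Frobenius lengths $a_1\ge\dots\ge a_p$. For each $n\ge0$ with $2^{n+1}-1\le p$, let $V_n=\mathrm{span}\{\mE_j:2^n\le j<2^{n+1}\}$ and $s_n=a_{2^{n+1}-1}$. Put $\tau^2=\sum_n2^ns_n^2$. Since $a_j\le s_n$ for $2^{n+1}-1\le j<2^{n+2}-1$, we have $D_T=\sum_ja_j^2\le2\tau^2$.

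Take any sequence $\{S_n\}$ as in the definition of $\gamma_2$, and set $r_n=\delta\,2^{n/2}s_n^2/\tau$. Because $\dim V_n=2^n$, a comparison of volumes shows that a ball of radius $r_n$ in $V_n$ cannot be covered by $2^{2^n}$ balls of a common radius less than $r_n/2$. So some $\mDelta_n\in V_n$ with $\|\mDelta_n\|_F\le r_n$ is at distance at least $r_n/2$ from the orthogonal projection of $S_n$ onto $V_n$. The sum $\mDelta=\sum_n\mDelta_n$ satisfies $\sQ^2(\mDelta)\le\sum_nr_n^2/s_n^2=\delta^2$. Since projections do not increase distances,
\[
\sum_n2^{n/2}\,\mathrm{dist}(\mDelta,S_n)\ge\frac12\sum_n2^{n/2}r_n=\frac{\delta\tau}2\ge\delta\sqrt{D_T/8}.
\]
This proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Step One: localization.}
Suppose $0<\delta\le\rho$ is such that
\begin{equation}\label{eqn:gap}
\min_{\mB\in\partial\bbG(\delta)}F(\mB)-F(\bmB)\ >\ \text{the right side of~\eqref{eqn:patch}}.
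\end{equation}
On the event~\eqref{eqn:patch}, the continuous function $F+\sV$ is larger at every point of $\partial\bbG(\delta)$ than at $\bmB$. Its minimum over the compact set $\bbG(\delta)$ is therefore attained at a point $\hmB$ of the open set $\bbG(\delta)\setminus\partial\bbG(\delta)$. This point is a local optimal estimate, and $\sQ(\hmB-\bmB)\le3\delta/2$ by~\eqref{eqn:remainder}. By the Cauchy--Schwarz inequality for $M+1\le2M$ terms and the triangle inequality, the left side of~\eqref{eqn:main} is at most
\begin{equation}\label{eqn:triangle}
\sqrt{2/M}\,\Big\{\sum_{m=1}^M\|\hat\beta_m-\beta_{0m}\|_X^2+\sP(\hmB)\Big\}^{1/2}
\le\sqrt{2/M}\,\big\{\sE(\bbS_K)+\sE(\bbM)+\tfrac32\delta\big\}.
\end{equation}
It remains to choose $\delta$.

\medskip\noindent\textbf{Step Two: the case $\CII\sE(\bbM)\le\lc/(32\uc)$.}
We first check the following standard consequence of~\eqref{eqn:twosided} \citep[cf.][Theorem~2.1.5]{nesterov}:
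\begin{equation}\label{eqn:gradient}
\langle\nabla F(\bmB),\mH\rangle\ge-2\uc\,\sE(\bbM)\,\sQ(\mH)\qquad\text{for all }\mH .
\end{equation}
If $\mX,\mY,\mY+\mH\in\bbU$ and $\sQ(\mH)=\sQ(\mY-\mX)$, then
\begin{align*}
\langle\nabla F(\mY)-\nabla F(\mX),\mH\rangle&=E(\mY+\mH,\mX)-E(\mY+\mH,\mY)-E(\mY,\mX)\\
&\ge-2\uc\,\sQ(\mY-\mX)\,\sQ(\mH).
\end{align*}
Cut the segment from $\bmB_0$ to $\bmB$ into pieces $[\mX,\mY]$ shorter than its $\sQ$-distance to the complement of $\bbU$. On each piece the inequality extends to all $\mH$ by homogeneity. Summing over the pieces and using $\nabla F(\bmB_0)=\mathbf 0$ gives~\eqref{eqn:gradient}.

Assume~\eqref{eqn:threshold}, which holds for all large $N$, and take $\delta=\varepsilon_N(\sqrt{D_T}+u)\le\rho$. Write $\mB\in\partial\bbG(\delta)$ as $\bmB+\mDelta+\mR$ with $\sQ(\mDelta)=\delta$. As $\bmB$ minimizes $F$ on $\bbM$, we have $\langle\nabla F(\bmB),\mDelta\rangle=0$. By~\eqref{eqn:twosided}, \eqref{eqn:remainder} and~\eqref{eqn:gradient},
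\[
F(\mB)-F(\bmB)\ge\langle\nabla F(\bmB),\mR\rangle+\lc\sQ^2(\mDelta+\mR)\ge-4\uc\CII\sE(\bbM)\delta^2+\frac{\lc\delta^2}4\ge\frac{\lc\delta^2}8 .
\]
The right side of~\eqref{eqn:patch} equals $(\lc\delta^2/16)(1+\varepsilon_N\CII\sqrt{D_0})$, which is less than $\lc\delta^2/8$. So~\eqref{eqn:gap} holds, and~\eqref{eqn:triangle} becomes~\eqref{eqn:trace}.

To pass to~\eqref{eqn:main}, let $t$ belong to the set in~\eqref{eqn:critical}. Either $t>\rho\ge\varepsilon_N\sqrt{D_T}$, or Lemma~\ref{lem:volume} applies and gives
\[
t\ge C_VC_L(C_g+2)\sqrt{D_T/(8N)}\ge(C_V/363)\,\lc\,\varepsilon_N\sqrt{D_T}.
\]
Since $\lc\le1$, we obtain $\varepsilon_N\sqrt{D_T}\le363\max\{1,1/C_V\}\,\widehat\delta_N/\lc$. Substituting this into~\eqref{eqn:trace} proves~\eqref{eqn:main}, because $\frac32\sqrt2\cdot363<800$. This establishes Part~(ii), and Part~(i) in the present case.

\medskip\noindent\textbf{Step Three: the remaining case.}
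Now $\sE(\bbM)>0$. By~\eqref{eqn:strict}, we can fix a positive $\delta\le\min\{\rho,\sE(\bbM)\}$, independent of $N$, such that $F>F(\bmB)$ on the compact set $\partial\bbG(\delta)$. The left side of~\eqref{eqn:gap} is then a positive number that does not depend on $N$, while the right side tends to zero. Hence~\eqref{eqn:gap} holds for all large $N$. The bound~\eqref{eqn:triangle} is at most $4M^{-1/2}\{\sE(\bbM)+\sE(\bbS_K)\}$, which implies~\eqref{eqn:main}. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem[Bartlett and Mendelson(2002)]{bm}
P.~L. Bartlett and S.~Mendelson. Rademacher and Gaussian complexities: Risk bounds and structural results. \emph{Journal of Machine Learning Research}, 3:463--482, 2002.

\bibitem[Bartlett et~al.(2005)]{bbm}
P.~L. Bartlett, O.~Bousquet, and S.~Mendelson. Local Rademacher complexities. \emph{The Annals of Statistics}, 33(4):1497--1537, 2005.

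\bibitem[Baxter(2000)]{baxter}
J.~Baxter. A model of inductive bias learning. \emph{Journal of Artificial Intelligence Research}, 12:149--198, 2000.

\bibitem[Cardot et~al.(2003)]{cardot}
H.~Cardot, F.~Ferraty, and P.~Sarda. Spline estimators for the functional linear model. \emph{Statistica Sinica}, 13:571--591, 2003.

\bibitem[Della~Vecchia et~al.(2022)]{dellavecchia}
A.~Della~Vecchia, E.~De~Vito, and L.~Rosasco. Regularized ERM on random subspaces. arXiv:2212.01866, 2022.

\bibitem[Evgeniou et~al.(2005)]{evgeniou}
T.~Evgeniou, C.~A. Micchelli, and M.~Pontil. Learning multiple tasks with kernel methods. \emph{Journal of Machine Learning Research}, 6:615--637, 2005.

\bibitem[Federer(1959)]{federer}
H.~Federer. Curvature measures. \emph{Transactions of the American Mathematical Society}, 93:418--491, 1959.

\bibitem[He et~al.(2023)]{hyh}
S.~He, H.~Ye, and K.~He. A unified analysis of multi-task functional linear regression models with manifold constraint and composite quadratic penalty. \emph{Journal of Machine Learning Research}, 24(291):1--69, 2023. arXiv:2211.04874.

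\bibitem[Hsu et~al.(2012)]{hkz}
D.~Hsu, S.~M. Kakade, and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electronic Communications in Probability}, 17(52):1--6, 2012.

\bibitem[Ledoux and Talagrand(1991)]{lt}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Lee(2018)]{lee}
J.~M. Lee. \emph{Introduction to Riemannian Manifolds}. Springer, second edition, 2018.

\bibitem[Marshall et~al.(2011)]{moa}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}. Springer, second edition, 2011.

\bibitem[Mostafaiy(2026)]{mostafaiy}
B.~Mostafaiy. Spectral regularization in multiple functional linear regression. arXiv:2612.20763, 2026.

\bibitem[Nesterov(2004)]{nesterov}
Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem[Spokoiny(2017)]{spokoiny}
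V.~Spokoiny. Penalized maximum likelihood estimation and effective dimension. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 53(1):389--429, 2017.

\bibitem[Talagrand(2014)]{talagrand}
M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem[Yuan and Cai(2010)]{yuan}
M.~Yuan and T.~T. Cai. A reproducing kernel Hilbert space approach to functional linear regression. \emph{The Annals of Statistics}, 38(6):3412--3444, 2010.

\bibitem[Zekhnini et~al.(2026)]{zekhnini}
I.~Zekhnini, P.~Escande, and F.~Iutzeler. Finite-sample concentration of the minimizers of nonconvex empirical risks. arXiv:2612.12755, 2026.

\bibitem[Zhang(2005)]{zhang}
T.~Zhang. Learning bounds for kernel regression using effective data dimensionality. \emph{Neural Computation}, 17(9):2077--2098, 2005.

\end{thebibliography}

\end{document}
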